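\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{\textsc{Remark}}

\newcommand{\jac}{\mathcal{J}ac}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
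\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\Picsh}{\underline{\mathrm{Pic}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bi}{B}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short computation of the Picard groups\\
of stacks of uniform cyclic covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Poma, Talpo and Tonini on the integral
Picard group of the stack $\cB_{h,g,n}$ of degree $n$ uniform cyclic covers of
genus $g$ curves by genus $h$ curves. Invertible sheaves are computed after marking
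points, and the discriminant is controlled by the Vandermonde determinant and the
Abel--Jacobi map. The argument removes several hypotheses from the theorem and
corrects it in the characteristics dividing $2n$.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $k$ of characteristic $p\geq 0$ and integers $h,g\geq 0$ and $n\geq 2$.
The degree $n$ uniform cyclic covers $D\arr C$, where $D$ and $C$ are smooth,
geometrically connected curves of genus $h$ and $g$, form a stack $\cB_{h,g,n}$ over
$k$ (the definition is recalled in Section \ref{sec:covers}). For $h$ large with
respect to $g$, its integral Picard group was found by Poma, Talpo and Tonini
\cite[Theorem A]{PTT15}. Our purpose is to reach their theorem by a shorter and more
elementary route.

The case $g=0$ goes back to Arsie and Vistoli \cite[Theorem 5.1]{AV04}, who use a
presentation as a quotient stack; Landi \cite{Lan23} has extended it to pointed
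covers. The method of \cite{PTT15} applies in every genus and requires the Picard
group of the universal Jacobian $\jac_{d,g}$. For $g\geq 2$ that group is quoted from
Melo and Viviani \cite{MV14}, who build on work of Kouvidakis \cite{Kou91}. For $g=1$
it is deduced from Mumford's computation of $\Pic\cM_{1,1}$ through a study of theta
groups. Fringuelli and Viviani \cite{FV20a} later found $\Pic\jac_{d,g}/\Pic\cM_g$ over
every algebraically closed field, using the weak Franchetta conjecture, as a special
case of their work on principal bundles. We know of no second treatment of
$\cB_{h,g,n}$ in all genera.

We prove the theorem in the following form, with Picard groups written additively.

\begin{thmx}\label{thm:main}
Define $d\in\mathbb Q$ by
\[
h=1+n(g-1)+\frac{n(n-1)}{2}\,d .
\]
The stack $\cB_{h,g,n}$ is algebraic and of finite type over $k$. It is empty if
$d\notin\N$, and it is smooth over $\cM_g$ if $nd>2g-2$ or $p\nmid n$. If $d\in\N$ and
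$p\nmid n$, it surjects onto $\cM_g$, so it is not empty.

Suppose that $d\in\N$ and $p\nmid 2n$. Write
$\cD\xrightarrow{f}\cC\xrightarrow{\pi}\cB_{h,g,n}$ for the universal cover,
$\cL^{-1}$ for the weight one summand of $f_*\cO_\cD$, and
$\lambda=\det\pi_*\omega_\pi$. Then $\cL$ is invertible of degree $d$, and:
\begin{enumerate}
\item If $g=0$, the group $\Pic\cB_{h,0,n}$ is cyclic. For $d$ even it has order
$2n(nd-1)$ and generator $\pi_*(\cL\otimes\omega_\pi^{d/2})$. For $d$ odd it has order
$n(nd-1)$ and generator $\det\pi_*(\cL\otimes\omega_\pi^{(d-1)/2})$.
\item If $g=1$, put $\Lambda=\det\pi_*\cL$ and $c=n(nd+d-2n)/2$. In the cases below
$\Pic\cB_{h,1,n}$ is presented by the generators $\lambda,\Lambda$ and the listed
relations.
\[
\begin{array}{l|l|l}
\text{case}&\text{relations}&\text{group}\\ \hline
h=1,\ n=2 & 4\lambda,\ \ \Lambda & \Z/4\Z\\
h=n=2 & 6\lambda,\ \ 2\Lambda-2\lambda & \Z/6\Z\times\Z/2\Z\\
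nd>2,\ c\text{ even} & 12\lambda,\ \ 2n^2\Lambda+2c\lambda & \Z/12\Z\times\Z/2n^2\Z\\
nd>2,\ c\text{ odd} & 12\lambda,\ \ 2n^2\Lambda+2c\lambda & \Z/6\Z\times\Z/4n^2\Z
\end{array}
\]
\item If $g\geq 2$ and $nd>2g-2$, then $\Pic\cB_{h,g,n}$ is presented by the
generators $\lambda$, $d_\pi(\cL)$, $\det\pi_*(\cL\otimes\omega_\pi)$, where $d_\pi$
is the determinant of cohomology, and the relation
\[
-2n^2\lambda+n(n-1)\,d_\pi(\cL)+n(n+1)\det\pi_*(\cL\otimes\omega_\pi),
\]
together with $10\lambda$ when $g=2$. Setting $m=n$ for $n$ even and $m=2n$ for $n$
odd, the group is $\Z/m\Z\times\Z/10\Z\times\Z$ if $g=2$ and $\Z/m\Z\times\Z^2$ if
$g>2$.
\end{enumerate}
\end{thmx}

In \cite{PTT15} part (2) also requires $p\neq 3$ when $h=1$ and $p\nmid d$ when
$nd>2$. Part (3) is proved there for $k$ algebraically closed of characteristic zero
and $(g,nd)\neq(2,3),(2,4),(3,5)$. On the other hand, \cite[Theorem A]{PTT15} asserts
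non-emptiness, surjectivity for $nd>2g-2$ and part (1) in all characteristics, and it
allows $p=2$ in the last two rows of (2). In that generality the statement is false,
and the next result says what holds instead. Together, the two theorems prove each
assertion of \cite[Theorem A]{PTT15} in every case in which it is true.

\begin{thmx}\label{thm:bad}
Keep the notation of Theorem \ref{thm:main} and suppose that $d\in\N$.
\begin{enumerate}
\item If $p\mid n$, then $\cB_{h,g,n}$ is non-empty exactly when $h=g=1$ or
$(h,g,n)=(0,0,2)$. For $p=2$ the map $\cB_{0,0,2}\arr\cM_0$ is surjective and
$\Pic\cB_{0,0,2}=\Pic\cB_{1,1,2}=0$.
\item If $p=2$, $n$ is odd and $d>0$, the generators in parts (1) and (2) of Theorem
\ref{thm:main} still generate. The group $\Pic\cB_{h,0,n}$ has order $n(nd-1)$ for $d$
even and $n(nd-1)/2$ for $d$ odd, and $\Pic\cB_{h,1,n}$ is presented by the relations
$12\lambda$ and $n^2\Lambda+c\lambda$.
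\end{enumerate}
\end{thmx}

We keep the plan of \cite{PTT15}. A cover is encoded by a triple $(C,L,s)$, where $s$
is a non-zero section of $L^n$. For $d>0$ and $nd>2g-2$ the stack of such triples has
the same Picard group as $\jac_{d,g}$, and for $p\nmid n$ one obtains $\cB_{h,g,n}$ by
removing the locus $\cZ$ where $s$ has a multiple zero. From \cite{PTT15} we also take
the comparison with the stack of effective divisors, and the use of points of order
two in the two special cases of genus one. We replace the proofs of the three main
steps.

The first step is the computation of $\Pic\jac_{d,g}$ for $g\leq1$. Pull-back to a
family of curves is injective on Picard groups, so we may mark a point. In genus one
the answer can then be read from a Weierstrass equation, and we need no theta groups,
commutator pairings or quadratic twists. Likewise, marking a point on the covering
curve turns $\cB_{1,1,2}$ into the stack of elliptic curves with a point of order two.
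This replaces the study of a second gerbe at the end of \cite[Section 4]{PTT15}.

The second step is to find the class of the \emph{reduced} divisor $\cZ$. In place of
a computation of lengths on a plane model, we use a classical remark: if $p\neq 2$, a
symmetric function vanishing on the diagonals is divisible by the square of the
Vandermonde determinant.

The third step is the irreducibility of $\cZ$. We let one simple zero of $s$ move along
the curve, and use the fact that connected \'etale covers of the Jacobian remain
connected over the curve. This works whenever $nd\geq3$, which includes cases left open
in \cite{PTT15}. It needs neither principal parts nor dimension counts on stacks.

Apart from standard facts on stacks, curves and Jacobians, we quote only the Picard
groups of $\cM_{1,1}$ and of $\cM_{g,r}$ for $g\geq2$. No result of \cite{PTT15} is
used. We also include a short derivation of the theorem of Melo and Viviani from
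$\Pic\cM_{g,r}$; a reader willing to quote it, as \cite{PTT15} does, can skip
Subsection \ref{sub:higher}.

Section \ref{sec:prelim} recalls the standard facts, and Section \ref{sec:jac} treats
$\jac_{d,g}$. Section \ref{sec:disc} is about the divisor $\cZ$, and the two theorems
are proved in Section \ref{sec:covers}.

\subsection*{Notations}
All stacks are over $k$, and $0\in\N$. A genus $g$ curve is a smooth proper morphism,
representable by algebraic spaces, with connected one-dimensional geometric fibers of
genus $g$. The stack $\cM_{g,r}$ of genus $g$ curves with $r$ disjoint sections is
smooth, irreducible and of finite type, and $\cM_g=\cM_{g,0}$. For any stack $\cX$ over
$\cM_g$ we write $\pi\colon\cC\arr\cX$ for the induced curve and put
$\lambda=\det\pi_*\omega_\pi$. We denote by $\Picsh^d\arr\cM_g$ the degree $d$ part of
the relative Picard space of the universal curve. A divisor and its class share the
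same symbol.

\section{Preliminaries}\label{sec:prelim}

This section gathers well known facts about Picard groups of stacks, the determinant
of cohomology and effective divisors. The characteristic is arbitrary.

\begin{lemma}\label{lem:pic}
Let $\cX$ be an algebraic stack of finite type. In (2), (3) and (4) assume that it is
smooth and irreducible.
\begin{enumerate}
\item Pull-back along a curve $\pi\colon\cC\arr\cX$ is injective on Picard groups.
\item The Picard group of a non-empty open substack of $\cX$ is the quotient of
$\Pic\cX$ by the classes of the integral divisors in its complement.
\item Pull-back to a vector bundle over $\cX$ is bijective on Picard groups.
\item $\Pic(\cX\times\Bi\Gm)=\Pic\cX\oplus\Z$, where the tautological sheaf generates
the second summand.
\item For any action of a smooth affine group $G$ on $\A^r$, $r\geq0$, we have
$\Pic[\A^r/G]=\Hom(G,\Gm)$.
\end{enumerate}
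\end{lemma}

\begin{proof}
(1) We have $\pi_*\pi^*M\simeq M$.

(2) An invertible sheaf on the open substack has a coherent extension
\cite[Corollaire 15.5]{LMB00}, whose double dual is invertible because $\cX$ is smooth.
A trivialization of $M\in\Pic\cX$ on the open substack is a rational section of $M$
whose divisor lies in the complement.

(3) Let $M$ be invertible on the bundle, and let $M_0$ be the pull-back to the bundle
of its restriction to the zero section. For a regular ring $R$, the rings $R$ and
$R[t_1,\dots,t_r]$ have the same Picard group and the same units. So, locally on $\cX$,
there is a unique isomorphism $M\simeq M_0$ which is the identity on the zero section,
and these isomorphisms glue.

(4) An invertible sheaf on $\cX\times\Bi\Gm$ is one on $\cX$ with an action of $\Gm$,
whose weight is constant.

(5) Invertible sheaves on $\A^r$ are trivial. A linearization of the trivial sheaf is a
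unit on $G\times\A^r$, hence on $G$, and the cocycle condition says that it is a
character.
\end{proof}

\begin{remark}\label{rem:det}
For a genus $g$ curve $\pi\colon\cC\arr\cX$ and $L\in\Pic\cC$, let
$d_\pi(L)=\det \mathrm R\pi_*L$ and $\chi(L)=\deg L+1-g$. The formation of $d_\pi$
commutes with base change. For a section $\sigma$ of $\pi$ and $R\in\Pic\cX$, additivity
in exact sequences and the projection formula give
\begin{equation}\label{eq:add}
d_\pi(L)=d_\pi(L(-\sigma))+\sigma^*L,\qquad
d_\pi(L\otimes\pi^*R)=d_\pi(L)+\chi(L)R,
\end{equation}
and Serre duality gives
\begin{equation}\label{eq:dual}
d_\pi(L^{-1})=d_\pi(L\otimes\omega_\pi),\qquad d_\pi(\cO)=\lambda .
\end{equation}
Put $\theta(L)=d_\pi(L)-\lambda$. The Deligne pairing
$\langle L,M\rangle=\theta(L\otimes M)-\theta(L)-\theta(M)$ is bilinear
\cite[Sections 6 and 7]{Del87}. Hence the function $j\mapsto\theta(L^j)$ has constant
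second difference, and it is determined by its values at $0$ and $\pm1$. In particular
\begin{equation}\label{eq:quad}
\theta(L^{-n})=\binom n2\theta(L)+\binom{n+1}2\theta(L^{-1}).
\end{equation}
\end{remark}

\begin{remark}\label{rem:div}
Let $\cH_N$ be the stack of genus $g$ curves with a relative effective divisor of
degree $N\geq0$. Such a divisor is the same as a degree $N$ invertible sheaf with a
section that is non-zero on every fiber. Let $\cC_g^N$ be the stack of genus $g$ curves
with arbitrary sections $x_1,\dots,x_N$. It contains the smooth irreducible divisors
$\Delta_{ij}=\{x_i=x_j\}$, and $\cM_{g,N}$ is the complement of
$\Delta=\sum_{i<j}\Delta_{ij}$. Setting $\psi_j=x_j^*\omega_\pi$, we have
$x_j^*\cO(x_j)=-\psi_j$ and $x_j^*\cO(x_i)=\Delta_{ij}$ for $i\neq j$.

The stack $\cH_N$ is smooth and proper over $\cM_g$, and the map
\[
q\colon\cC_g^N\arr\cH_N,\qquad (x_1,\dots,x_N)\longmapsto x_1+\dots+x_N
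\]
identifies it with the relative symmetric power \cite[Section 9.3]{BLR90}. Thus $q$ is
finite and surjective, and the local sections of an invertible sheaf $M$ on $\cH_N$ are
the $S_N$-invariant sections of $q^*M$.
\end{remark}

\section{The universal Jacobian and its Picard group}\label{sec:jac}

Throughout this section $d$ is a positive integer, except in the following definition,
where $d=0$ is also allowed.

\begin{definit}
The \emph{universal Jacobian} $\jac_{d,g}$ parametrizes genus $g$ curves $C$ with an
invertible sheaf $L$ of degree $d$. We write $\cL$ for the tautological sheaf on its
curve $\pi\colon\cC\arr\jac_{d,g}$, and for the pull-backs of this sheaf.
\end{definit}

Being a $\Gm$-gerbe over $\Picsh^d$, the stack $\jac_{d,g}$ is irreducible, of finite
type and smooth over $\cM_g$. The scalar automorphisms of $L$ act on any
$M\in\Pic\jac_{d,g}$ through a character $w(M)\in\Z$, the \emph{weight} of $M$. For
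instance
\begin{equation}\label{eq:weight}
w\bigl(d_\pi(\cL^i\otimes\omega_\pi^j)\bigr)=i\,\chi(\cL^i\otimes\omega_\pi^j).
\end{equation}
The gerbe becomes trivial once a point is marked.

\begin{lemma}\label{lem:mark}
Let $\cP=\Picsh^d\times_{\cM_g}\cM_{g,1}$. Then $\Pic\cC=\Pic\cP\oplus\Z\cL$. The map
$\pi^*$ embeds $\Pic\jac_{d,g}$ in the subgroup of classes of degree zero on the fibers
of $\pi$, and the coefficient of $\cL$ in $\pi^*M$ is $w(M)$.
\end{lemma}

\begin{proof}
An object of $\cC$ is a triple $(C,\sigma,L)$ with $\sigma$ a section of $C$, and the
value of $\cL$ on it is $\sigma^*L$. An object of $\cP$ is such a triple together with a
trivialization of $\sigma^*L$ \cite[Section 8.1]{BLR90}. So
$L\mapsto(L\otimes\pi^*\sigma^*L^{-1},\sigma^*L)$ is an equivalence
$\cC\simeq\cP\times\Bi\Gm$. Now apply Lemma \ref{lem:pic}, (1) and (4).
\end{proof}

\subsection{Genus zero case}

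\begin{prop}\label{prop:zero}
The weight is injective on $\Pic\jac_{d,0}$. For $d$ even this group is generated by
$\pi_*(\cL\otimes\omega_\pi^{d/2})$, of weight $1$. For $d$ odd it is generated by
$\det\pi_*(\cL\otimes\omega_\pi^{(d-1)/2})$, of weight $2$.
\end{prop}

\begin{proof}
Here $\cP=\cM_{0,1}$ is the classifying stack of $\Aut(\PP^1,\infty)=\Ga\rtimes\Gm$,
whose characters are freely generated by the action on the cotangent line at $\infty$.
Hence $\Pic\cC=\Z\omega_\pi\oplus\Z\cL$, and $a\cL+b\omega_\pi$ has degree zero if and
only if $ad=2b$. By Lemma \ref{lem:mark} the weight is injective, and it takes even
values when $d$ is odd. The two sheaves have the stated weights by \eqref{eq:weight}.
\end{proof}

\subsection{Genus one case}
The result is the following; for $p\nmid d$ it is \cite[Theorem 2.9]{PTT15}.

\begin{prop}\label{prop:one}
The group $\Pic\jac_{d,1}$ is presented by the generators $\lambda$ and
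$\Lambda=\det\pi_*\cL$ and the relation $12\lambda$.
\end{prop}

We use the theorem of Mumford and Fulton--Olsson \cite{Mum65,FO10}: over any field,
$\Pic\cM_{1,1}$ is cyclic of order $12$ with generator $\lambda$. Recall also that on a
genus one curve $\omega_\pi=\pi^*\lambda$, so that $\sigma^*\cO(\sigma)=-\lambda$ for
every section $\sigma$. If $M$ has degree one, then $\pi_*M=d_\pi(M)$ is invertible and
$\pi^*\pi_*M\arr M$ vanishes along a section $\tau$, so that
\begin{equation}\label{eq:abel}
M\simeq\cO(\tau)\otimes\pi^*\pi_*M .
\end{equation}
The rule $[M]\mapsto\tau$ identifies the degree one Picard space with the curve.

Let $\cY\subseteq\cM_{1,2}$ be the closed substack of triples $(E,\sigma,\tau)$ such
that $2\tau=0$ in the group $(E,\sigma)$. The next lemma is a familiar use of
Weierstrass equations; compare \cite{Inc22,DLPV24} for $\cM_{1,2}$ and
\cite{PTT15,Nil15} for $\cY$.

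\begin{lemma}\label{lem:weier}
The stack $\cY$ is smooth and irreducible, and $\lambda$ generates both
$\Pic\cM_{1,2}$ and $\Pic\cY$. The latter group has order $4$ if $p\neq2$ and is
trivial if $p=2$.
\end{lemma}

\begin{proof}
Locally on the base $(E,\sigma)$ has a Weierstrass equation \cite[Section 2.2]{KM85}.
After translating $\tau$ to $(0,0)$ it reads
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x .
\]
The remaining changes of coordinates $(x,y)\mapsto(u^2x,u^3y+tx)$ form a group
$G\simeq\Ga\rtimes\Gm$, so $\cM_{1,2}$ is the open substack of $[\A^4/G]$ where the
discriminant is invertible. The characters of $G$ are the powers of $u$. Since $G$
rescales the invariant differential by $u^{\pm1}$, the class $\lambda$ corresponds to a
generator. By Lemma \ref{lem:pic}, (2) and (5), it generates $\Pic\cM_{1,2}$.

As $-\tau=(0,-a_3)$, the substack $\cY$ is defined by $a_3=0$. It is therefore the open
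substack of $[\A^3/G]$ where the discriminant
\[
a_4^2\,\bigl((a_1^2+4a_2)^2-64a_4\bigr)
\]
is invertible. If $p\neq2$, the polynomials $a_4$ and $(a_1^2+4a_2)^2-64a_4$ are
irreducible semi-invariants of weight $4$, so $\Pic\cY=\Z/4\Z$. If $p=2$ the
discriminant is $a_4^2a_1^4$, and $a_1$ is a semi-invariant of weight $1$, so
$\Pic\cY=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Given an object $(E,\sigma,L)$ of $\cC$, apply \eqref{eq:abel} to $M=L(-(d-1)\sigma)$.
The pair $(\sigma,\tau)$ identifies $\cP$ with $\cC_1^2$, where the complement of
$\cM_{1,2}$ is the integral divisor $\Delta$. By Lemmas \ref{lem:weier},
\ref{lem:pic}(2) and \ref{lem:mark}, the classes $\lambda,\Delta,\cL$ generate
$\Pic\cC$. Restricting \eqref{eq:abel} to $\sigma$, and applying \eqref{eq:add} $d-1$
times, we find
\[
\cL\equiv\Delta+\pi_*M,\qquad \Lambda\equiv\pi_*M+(d-1)\cL \pmod{\lambda}.
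\]
Hence $\Delta\equiv d\cL-\Lambda$, and $\lambda,\Lambda,\cL$ also generate $\Pic\cC$. On
the fibers of $\pi$ they have degrees $0,0,d$. So $\lambda$ and $\Lambda$ generate the
classes of degree zero, and therefore $\Pic\jac_{d,1}$.

Since $w(\lambda)=0$ and $w(\Lambda)=d$, no relation involves $\Lambda$. Finally
$\lambda$ has order $12$, because both maps $\Pic\cM_{1,1}\arr\Pic\cP\arr\Pic\cC$ are
injective.
\end{proof}

\subsection{Higher genus case}\label{sub:higher}
Let $g\geq2$ and $p\neq2$. We use the following theorem: for all $r\geq0$ the group
$\Pic\cM_{g,r}$ is generated by $\lambda,\psi_1,\dots,\psi_r$, freely if $g\geq3$ and
with the single relation $10\lambda$ if $g=2$. It is due to Harer and
Arbarello--Cornalba \cite{Har83,AC87} for $k=\mathbb C$ and $g\geq3$; the general form
is \cite[Theorem B]{FV20b}.

For $k$ algebraically closed of characteristic zero, the next statement is
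\cite[Theorem A and Notation 1.5]{MV14}. The comparison with the symmetric power also
appears in \cite{MV14}, and the idea of passing to powers of the universal curve goes
back to \cite{Kou91}.

\begin{prop}\label{prop:higher}
We have $\Pic\jac_{d,g}=\Pic\cM_g\oplus\Z\,\theta(\cL)\oplus\Z\,\theta(\cL^{-1})$.
\end{prop}

\begin{proof}
Write $\theta_\pm=\theta(\cL^{\pm1})$. By \eqref{eq:dual} we have
$\langle\cL,\omega_\pi\rangle=\theta_--\theta_+$. So the isomorphism
$\jac_{d,g}\arr\jac_{d+2g-2,g}$ given by tensoring with $\omega_\pi$ pulls $\theta_+$
back to $\theta_-$, and $\theta_-$ back to $2\theta_--\theta_++\theta(\omega_\pi^{-1})$.
The last term comes from $\cM_g$, so we may assume $d>2g-2$. Then $\cH_d$ is the
complement of the zero section in the vector bundle $\pi_*\cL$, of rank $d+1-g\geq2$,
and Lemma \ref{lem:pic} gives $\Pic\jac_{d,g}=\Pic\cH_d$.

The map $q^*\colon\Pic\cH_d\arr(\Pic\cC_g^d)^{S_d}$ is injective. Indeed, let $e$
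trivialize $q^*M$ and let $\gamma\in S_d$. The unit $\gamma^*e/e$ comes from $\cM_g$, and
it equals $1$ on the locus $x_1=\dots=x_d$, which $\gamma$ fixes pointwise. Thus $e$ is
invariant and trivializes $M$.

By the quoted theorem and Lemma \ref{lem:pic}, the group $\Pic\cC_g^d$ is generated by
its subgroup $\Pic\cM_g$, the $\psi_i$ and the $\Delta_{ij}$. Suppose that
$\sum a_i\psi_i+\sum b_{ij}\Delta_{ij}$ lies in $\Pic\cM_g$, and restrict it to the
$i$-th factor of a geometric fiber $C^d$. We find that
$\omega_C^{a_i}(\sum_{j\neq i}b_{ij}x_j)$ is trivial for all choices of the $x_j$. Moving
one point gives $b_{ij}=0$, since $C$ embeds in its Jacobian, and then $a_i=0$ for
degree reasons. Therefore
\[
(\Pic\cC_g^d)^{S_d}=\Pic\cM_g\oplus\Z\Delta\oplus\Z\psi,\qquad
\psi=\psi_1+\dots+\psi_d .
\]
Over $\cC_g^d$ the sheaf $\cL$ becomes $\cO(x_1+\dots+x_d)$, so \eqref{eq:add} gives
$q^*\theta_-=\Delta$ and $q^*\theta_+=\Delta-\psi$. The result follows.
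\end{proof}

\section{Branch divisors and their discriminant loci}\label{sec:disc}

In this section we fix $g,d\geq0$ and $n\geq2$, and we set $N=nd$.

\begin{definit}
Let $\cU$ be the stack of triples $(C,L,s)$, where $(C,L)$ is an object of
$\jac_{d,g}$ and $s$ is a section of $L^n$ that is non-zero on every fiber. Let
$\rho\colon\cU\arr\cH_N$ send such a triple to $(C,\dv s)$. The \emph{discriminant
locus} $\cZ\subseteq\cU$ is the closed substack where $\dv s$ has a multiple point,
taken with its reduced structure.
\end{definit}

Our goal is the following description of $\cZ$.

\begin{theorem}\label{thm:disc}
Suppose that $d>0$ and $p\nmid n$. Put $\varepsilon=2$ if $p\neq2$ and $\varepsilon=1$
if $p=2$.
\begin{enumerate}
\item $\cZ$ is a Cartier divisor of class $\varepsilon\,\theta(\cL^{-n})$.
\item $\cZ$ is irreducible if $N\geq3$ or $g=0$.
\item If $g=1$ and $N=2$, then $\cZ$ has two irreducible components, and one of them
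has class $2\Lambda-2\lambda$.
\end{enumerate}
\end{theorem}

We first describe the two projections of $\cU$.

\begin{lemma}\label{lem:U}
The stack $\cU$ is algebraic and of finite type.
\begin{enumerate}
\item If $N>2g-2$, then $\cU$ is the complement of the zero section in the vector
bundle $\pi_*\cL^n$ over $\jac_{d,g}$. If moreover $d>0$, then
$\Pic\cU=\Pic\jac_{d,g}$.
\item If $p\nmid n$, then $\cU$ is a $\mu_n$-gerbe over
$\cH_N\times_{\Picsh^N}\Picsh^d$, and $\rho$ is smooth and surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $\cU=\cH_N\times_{\jac_{N,g}}\jac_{d,g}$.

(1) The description follows from cohomology and base change. If $d>0$, then
$N\geq\max(2,2g-1)$, so the bundle has rank $N+1-g\geq2$ and Lemma \ref{lem:pic}
applies.

(2) Take a divisor $Z$ on $C$ and a class $\ell$ with $n\ell=[\cO(Z)]$. Locally on the
base, $\ell=[L]$ and there is an isomorphism $L^n\simeq\cO(Z)$. Two such isomorphisms
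differ by a unit of the base, which is locally an $n$-th power, and the automorphisms
of $L$ preserving one of them form $\mu_n$. So we have a gerbe. The last claim follows
because $[n]\colon\Picsh^d\arr\Picsh^N$ is finite, \'etale and surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}, (1)]
Let $Z$ be the universal divisor over $\cH_N$, and put $F=\pi_*\cO_Z$ and
$T=(\det F)^{-1}$. The sequence $0\to\cO(-Z)\to\cO\to\cO_Z\to0$ gives
$T=\theta(\cO(-Z))$, so $\rho^*T=\theta(\cL^{-n})$. As $\rho$ is smooth, $\cZ$ is the
preimage of the reduced substack $q(\Delta)$. It is thus enough to cut out $q(\Delta)$
by a section of $T^\varepsilon$.

Evaluation at $x_1,\dots,x_N$ is a map $q^*F\arr\cO^{\oplus N}$ on $\cC_g^N$. Its
determinant, the Vandermonde determinant, is an alternating section $v$ of $q^*T$.
Filter $q^*F$ by the images of the ideals $\cO(-x_1-\dots-x_{j-1})$. The map becomes
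triangular, and its $j$-th diagonal entry is the inclusion
\[
x_j^*\cO(-x_1-\dots-x_{j-1})=\cO\Bigl(-\sum_{i<j}\Delta_{ij}\Bigr)\arr\cO .
\]
Hence $\dv v$ is the reduced divisor $\Delta$. The section $v^\varepsilon$ is invariant,
so it equals $q^*\delta$ for a section $\delta$ of $T^\varepsilon$, which vanishes on
$q(\Delta)$.

To see that $\delta$ generates the ideal of $q(\Delta)$, work on a smooth affine chart of
$\cH_N$ on which $T$ is trivial, and let $u$ be a function in this ideal. Then $q^*u$
vanishes on $\Delta$, so $q^*u/v$ is regular and alternating. If $p\neq2$, an
alternating function vanishes on every $\Delta_{ij}$, so it is again divisible by $v$.
In all cases $q^*u/v^\varepsilon$ is regular and invariant, and therefore $\delta$
divides $u$.
\end{proof}

For the second part we need a classical fact \cite[Proposition 9.1]{Mil86}. Let $C$ be a
curve of positive genus over an algebraically closed field in which $n$ is invertible,
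and let $J$ be its Jacobian. Then \emph{the pull-back of $[n]\colon J\arr J$ along an
Abel--Jacobi embedding $C\arr J$ is connected}. Indeed, $[n]_*\cO_J$ is the sum of the
$n$-torsion sheaves in $\Pic^0J$. As restriction $\Pic^0J\arr\Pic^0C$ is bijective, only
the trivial summand has a non-zero section on $C$.

\begin{proof}[Proof of Theorem \ref{thm:disc}, (2)]
Let $\cW$ be the base change of $\rho$ along
\[
\cC_g^{N-1}\arr\cH_N,\qquad (x_1,\dots,x_{N-1})\longmapsto 2x_1+x_2+\dots+x_{N-1}.
\]
The finite map $\cW\arr\cU$ has image $\cZ$, and $\cW$ is smooth over the irreducible
stack $\cM_g$. So it suffices to prove that the geometric fibers of $\cW\arr\cM_g$ are
connected. By Lemma \ref{lem:U} the fiber over $C$ is a gerbe over
\[
W=\{(x_1,\dots,x_{N-1},L)\in C^{N-1}\times\Pic^dC\ :\
L^n\simeq\cO(2x_1+x_2+\dots+x_{N-1})\},
\]
a finite \'etale cover of $C^{N-1}$. If $g=0$, then $W=C^{N-1}$. If $g>0$ and $N\geq3$,
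fix $x_1,\dots,x_{N-2}$ and let $x_{N-1}$ vary. This point occurs with coefficient one,
so the part of $W$ over the resulting copy of $C$ is the pull-back of $[n]$ along an
Abel--Jacobi embedding, and it is connected. Every connected component of $W$ maps onto
$C^{N-1}$, so it meets this part. Hence $W$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}, (3)]
Now $n=2$ and $d=1$. The stack $\cW$ is a gerbe over the stack of elliptic curves
$(E,x_1)$ with a $2$-torsion class $[L(-x_1)]$, that is, over $\cM_{1,1}\sqcup\cY$. Both
pieces are irreducible by Lemma \ref{lem:weier}. The corresponding closed subsets of
$\cZ$ are disjoint, because $s$ determines $x_1$, so they are its irreducible
components.

By \eqref{eq:abel} we have $\cL\simeq\cO(\tau)\otimes\pi^*\Lambda$, and the first
component is the locus $\dv s=2\tau$. Since $\dv s$ is always linearly equivalent to
$2\tau$, this is the locus where $s$ vanishes at $\tau$. It is therefore cut out, with
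its reduced structure, by the surjective linear map $\pi_*\cL^2\arr\tau^*\cL^2$, and its
class is $\tau^*\cL^2=2\Lambda-2\lambda$.
\end{proof}

\section{Uniform cyclic covers and the Picard groups of their stacks}\label{sec:covers}

In this section $h,g,n,d$ are as in Theorem \ref{thm:main}. When $d\in\N$ we use the
notation $N$, $\cU$, $\cZ$ of Section \ref{sec:disc}.

\begin{definit}
A \emph{uniform cyclic cover} of degree $n$ is a map $f\colon D\arr C$, with an action of
$\mu_n$ on $D$ over $C$, which locally on $C$ is equivariantly isomorphic to
$\Spec\cO_C[y]/(y^n-s)$, where $s$ is a function and $y$ has weight one. The objects of
$\cB_{h,g,n}$ over a scheme $S$ are the covers of this kind in which $D$ and $C$ are
curves over $S$ of genus $h$ and $g$.
\end{definit}

Decomposing $f_*\cO_D$ into weight spaces gives
\[
f_*\cO_D=\cO_C\oplus L^{-1}\oplus\dots\oplus L^{-(n-1)}
\]
with $L$ invertible, and the multiplication is determined by a map
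$s\colon L^{-n}\arr\cO_C$. In this way uniform cyclic covers of $C$ are equivalent to
pairs $(L,s)$ with $s$ a section of $L^n$; see \cite[Section 2]{AV04}. If $p\mid n$, the
transition functions of $L^n$ are $p$-th powers, so the local differentials of $s$ glue
to a section $\mathrm ds$ of $L^n\otimes\omega_C$.

\begin{prop}\label{prop:open}
If $d\notin\N$, then $\cB_{h,g,n}$ is empty. If $d\in\N$, it is the open substack of
$\cU$ whose geometric points $(C,L,s)$ satisfy the following two conditions.
\begin{enumerate}
\item[(a)] Either $d>0$, or $L$ has order exactly $n$.
\item[(b)] If $p\nmid n$, the divisor $\dv s$ is reduced. If $p\mid n$, the section
$\mathrm ds$ has no zeros.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be the cover attached to a pair $(L,s)$ on a genus $g$ curve over an
algebraically closed field. If $s=0$, then $D$ is not reduced. Otherwise $\deg L\geq0$,
and
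\[
\chi(\cO_D)=n(1-g)-\binom n2\deg L
\]
equals $1-h$ exactly when $\deg L=d$. This proves the first claim. It also shows that
$\cB_{h,g,n}$ is the locus in $\cU$ where the proper flat family of covers has smooth
fibers with $h^0(\cO_D)=1$, and this locus is open. We have $h^0(\cO_D)=1$ if and only if
$L^{-i}$ has no non-zero section for $0<i<n$, which is (a). The singular points of
$y^n=s$ are those where $ny^{n-1}$ and $\mathrm ds$ both vanish, so smoothness is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for $\Pic\cB_{1,1,2}$]
Lemma \ref{lem:U} and Proposition \ref{prop:open} give the degree of $\cL$ and the first
paragraph of the statement, apart from surjectivity. Let $d\in\N$ and $p\nmid n$, and let
$C$ be a geometric point of $\cM_g$. If $d>0$, lift a sum of $N$ distinct points of $C$
along $\rho$. If $d=0$, then $h\geq0$ forces $g\geq1$, so $C$ carries an invertible sheaf
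of order $n$. In both cases we get a point of $\cB_{h,g,n}$ over $C$.

Now let $p\nmid2n$. In all the cases to be considered we have $d>0$ and $N>2g-2$, and
$\cB_{h,g,n}=\cU-\cZ$. By Lemmas \ref{lem:U}(1) and \ref{lem:pic}(2), the group
$\Pic\cB_{h,g,n}$ is the quotient of $\Pic\jac_{d,g}$ by the components of $\cZ$. Unless
$(h,g,n)=(2,1,2)$ we have $g=0$ or $N\geq3$, and then Theorem \ref{thm:disc} gives
\begin{equation}\label{eq:main}
\Pic\cB_{h,g,n}=\Pic\jac_{d,g}\big/\bigl\langle2\,\theta(\cL^{-n})\bigr\rangle .
\end{equation}
By \eqref{eq:dual} and \eqref{eq:quad},
\begin{equation}\label{eq:class}
\theta(\cL^{-n})=-n^2\lambda+\binom n2d_\pi(\cL)
+\binom{n+1}2\det\pi_*(\cL\otimes\omega_\pi).
\end{equation}

\emph{Genus zero.} By \eqref{eq:weight} the weight of $\theta(\cL^{-n})$ is $n(nd-1)$. So
(1) follows from \eqref{eq:main} and Proposition \ref{prop:zero}.

\emph{Genus one.} By \eqref{eq:add} we have
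$\det\pi_*(\cL\otimes\omega_\pi)=\Lambda+d\lambda$, so that
$\theta(\cL^{-n})=n^2\Lambda+c\lambda$. For $N>2$ the presentation follows from
\eqref{eq:main} and Proposition \ref{prop:one}. By the Smith normal form, the group
depends only on the determinant $24n^2$ of the matrix of relations and on the greatest
common divisor $\gcd(12,2n^2,2c)$ of its entries. Since $3\mid n$ implies $3\mid c$, this
divisor is $\gcd(12,2n^2)$ for $c$ even and $\gcd(6,4n^2)$ for $c$ odd. These are the
invariants of $\Z/12\Z\times\Z/2n^2\Z$ and of $\Z/6\Z\times\Z/4n^2\Z$ respectively.

For $h=n=2$, Theorem \ref{thm:disc}, (1) and (3), gives the relations $8\Lambda-2\lambda$
and $2\Lambda-2\lambda$, besides $12\lambda$. They span the same subgroup as $6\lambda$
and $2(\Lambda-\lambda)$, and the quotient is $\Z/6\Z\times\Z/2\Z$.

\emph{Higher genus.} The presentation follows from \eqref{eq:main}, \eqref{eq:class} and
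Proposition \ref{prop:higher}. In the decomposition $\Pic\cM_g\oplus\Z^2$ of that
proposition, the relation is $(0,n(n-1),n(n+1))$ by \eqref{eq:quad}. Since
$\gcd(n(n-1),n(n+1))=m$, the quotient is $\Pic\cM_g\times\Z/m\Z\times\Z$.
\end{proof}

In the remaining case we mark a point on the covering curve.

\begin{prop}\label{prop:etale}
The total space $\cD$ of the universal cover over $\cB_{1,1,2}$ is an open substack of
$\cY$, and it equals $\cY$ if $p\neq2$. This identification preserves $\lambda$.
\end{prop}

\begin{proof}
An object of $\cD$ consists of an object $(C,L,s)$ of $\cB_{1,1,2}$, a section $\sigma$ of
$C$, and a section $y$ of $\sigma^*L$ with $y^2=\sigma^*s$. As $d=0$, the section $s$ has
no zeros, so $y$ trivializes $L$ along $\sigma$. Conversely, if $y$ trivializes $L$ along
$\sigma$ and $2[L]=0$, then $L^2$ has exactly one trivialization $s$ with
$\sigma^*s=y^2$. So the data $(L,s,y)$ amount to a $2$-torsion class
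$[L]=[\cO(\tau-\sigma)]$ on $(C,\sigma)$. Condition (a) of Proposition \ref{prop:open}
says that $\tau$ and $\sigma$ are disjoint, that is, $(C,\sigma,\tau)$ lies in $\cY$.
Condition (b) is open, and it is automatic if $p\neq2$. On both sides $\lambda$ is the
Hodge class of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\Pic\cB_{1,1,2}$]
Since $\cD\arr\cB_{1,1,2}$ is a curve, $\Pic\cB_{1,1,2}$ embeds in $\Pic\cD=\Pic\cY$. By
Lemma \ref{lem:weier} this group has order $4$ and is generated by $\lambda$, which comes
from $\cB_{1,1,2}$. So the embedding is an isomorphism. Finally $\cL$ has degree zero and
is non-trivial on every fiber, so $\pi_*\cL=0$ and $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
(1) Let $p\mid n$. Condition (b) of Proposition \ref{prop:open} forces the degree
$nd+2g-2$ of $L^n\otimes\omega_C$ to vanish. This means that $h=g=1$ or
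$(h,g,n)=(0,0,2)$. In the first case an ordinary elliptic curve $E$ over $\overline k$
contains $\mu_n$, and the $\mu_n$-torsor $E\arr E/\mu_n$ is a point of $\cB_{1,1,n}$. For
$p=2$ we have $\Pic\cB_{1,1,2}\subseteq\Pic\cD=0$, by Proposition \ref{prop:etale} and
Lemma \ref{lem:weier}.

In the second case $p=2$ and $d=1$. On $\PP^1$ we can write
$s=\alpha X^2+\beta XY+\gamma Y^2$, and $\mathrm ds$ is $\beta$ times a nowhere vanishing
section. So $\cB_{0,0,2}$ is the complement, in the vector bundle $\pi_*\cL^2$ over
$\jac_{1,0}$, of the kernel of the surjection
$\mathrm d\colon\pi_*\cL^2\arr\pi_*(\cL^2\otimes\omega_\pi)$. In particular it surjects
onto $\cM_0$. The class $\pi_*(\cL^2\otimes\omega_\pi)$ of the kernel has weight $2$, so it
generates $\Pic\jac_{1,0}$, and $\Pic\cB_{0,0,2}=0$.

(2) Here $N\geq3$ and $\varepsilon=1$ in Theorem \ref{thm:disc}. So \eqref{eq:main} holds
with $\theta(\cL^{-n})$ in place of $2\,\theta(\cL^{-n})$. As computed above, this class
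has weight $n(nd-1)$ for $g=0$ and equals $n^2\Lambda+c\lambda$ for $g=1$. We conclude by
Propositions \ref{prop:zero} and \ref{prop:one}.
\end{proof}

\begin{remark}
The disagreement with \cite{PTT15} has two sources. The regularity criterion in the proof
of \cite[Proposition 4.4]{PTT15} needs $p\nmid n$, and the reducedness of the discriminant
in \cite[Theorem 3.9]{PTT15} needs $p\neq2$. The second effect can be checked directly.
For $p\neq3$ the stack $\cB_{1,0,3}$ is the quotient by $\mathrm{GL}_2$ of the space of
binary cubics with distinct roots. These form the orbit of $XY(X+Y)$, whose stabilizer is
$S_3\times\mu_3$. So $\Pic\cB_{1,0,3}=\Hom(S_3\times\mu_3,\Gm)$, which has order $6$ if
$p\neq2$ and order $3$ if $p=2$.
\end{remark}

\end{document}
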